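\documentclass[fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\I}{\mathbb{I}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\qad}{\hfill$\square$}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1} {\em (#2)}\par\nopagebreak\smallskip\noindent}
\newenvironment{proof}[1]{\par\medskip\noindent{\bf Proof#1}\quad}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{A short proof of the Dawson--Greven duality for interacting Fleming--Viot processes with mutation and selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dawson and Greven represented the mixed moments of interacting Fleming--Viot diffusions with mutation and selection by non-negative function-valued duals, with no Feynman--Kac factor. We prove their theorem, for general type space and migration kernel, by one induction. If the dual is cut off at its $k$-th jump, the error is a positive measure whose mass is exactly the probability that this jump has occurred. The refined and set-valued dualities follow by conditioning.

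We also revisit the application to ergodic theorems. We reprove the statement for finitely many colonies, and show by an example with four types that the statement for the McKean--Vlasov process fails in general.
\end{abstract}

\noindent{\bf Keywords:} Fleming--Viot process, function-valued dual, set-valued dual, minimal solution, McKean--Vlasov equilibria.

\tableofcontents

\setcounter{section}{-1}
\section{Background and motivation}

Take a population distributed over countably many colonies, whose type frequencies change through migration, selection, mutation and resampling. The law of a finite sample at time $t$ can be computed by tracing its potential ancestors back to time $0$. The result is a \emph{duality relation}
\begin{equation}\label{dual}
E[H(X_t,X'_0)]=E[H(X_0,X'_t)]
\end{equation}
between the population $X$ and a process $X'$ built from finitely many particles.

Function-valued duals for the Fleming--Viot process go back to Dawson and Hochberg \cite{DH}. Selection was represented by branching of the dual in Shiga and Uchiyama \cite{SU} and in Krone and Neuhauser \cite{KN}. For spatial models with arbitrary types, Dawson and Greven first found a signed dual with a Feynman--Kac factor \cite{DG99}. The main theorem of \cite{DG11}, Theorem 2 there, removes both the signs and the factor: (\ref{dual}) holds for all times with either of two positivity-preserving duals, $\CF^+$ and $\CG^+$. This theory is developed further in \cite{DG14,D15}. Related work includes the tree-valued duality of \cite{DGP12}, the general criteria of \cite{DGP19}, and the Bernstein duals for a single colony in \cite{CHS,H26}.

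The usual route to (\ref{dual}) combines a generator identity with a duality theorem for two martingale problems, \cite[Theorem 4.4.11]{EK}. The obstacle here is that $\|\CF^+_t\|_\infty$ can double at each birth. In \cite{DG11} it is dominated by means of an exponential moment of a Yule process, which is finite only for $t<(\log 2)/s$. The duality for these times is used to obtain well-posedness and the Markov property of $X$, and is then extended by iteration.

We keep the generator identity of \cite{DG11} and replace everything after it by the bound
\begin{equation}\label{bound}
0\le E[H(X_t,X'_0)]-E[H(X_0,X'_t);\,\tau_k>t]\le \|f\|_\infty\,P(\tau_k\le t).
\end{equation}
Here $f\ge0$ is the initial function and $\tau_k$ is the $k$-th jump time of the dual. The doubling does not appear in (\ref{bound}) because a parent and its newborn child are exchangeable. The proof
\begin{itemize}
\item treats both duals and all times together,
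\item needs no exponential moment, no martingale problem for the dual and no general duality theorem,
\item uses neither uniqueness nor the Markov property of $X$.
\end{itemize}
Truncation at the $k$-th jump is Feller's construction of the minimal solution of a backward equation \cite{F}. The exchange of parent and child is used in \cite{DG11} to pass from $\CF^+$ to $\CG^+$. What we add is the observation that the truncation error has this symmetry too, which determines its mass.

The main proof is contained in Subsection \ref{ss.rel}. Subsection \ref{ss.ref} and Section \ref{s.set} deduce the refined and set-valued dualities. Section \ref{s.erg} concerns the application to ergodic theorems and is not needed for any of the dualities.

\section{The model}

\subsection{Ingredients}

\noindent$(\alpha)$ The \emph{type space} $\I$ is a Polish space. The \emph{geographic space} $S$ is a countable set, for example the hierarchical group $\Omega_N$. States are written $x=(x_\xi)_{\xi\in S}\in\CP(\I)^S$.

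\smallskip\noindent$(\beta)$ \emph{Migration} is given by a stochastic matrix $a$ on $S$, \emph{mutation} by a Markov kernel $M$ on $\I$, and \emph{fitness} by a measurable function $\chi:\I\to[0,1]$.

\smallskip\noindent$(\gamma)$ The rates of migration, selection, mutation and resampling are $c,s,m,d\ge0$.

\subsection{The martingale problem}

For $n\ge1$, $z\in S^n$ and bounded measurable $f:\I^n\to\mathbb R$ put
\begin{equation}\label{H}
H(x,z,f)=\int_{\I^n}f(u_1,\dots,u_n)\,x_{z_1}(du_1)\cdots x_{z_n}(du_n).
\end{equation}
Write $x_\xi(g)=\int g\,dx_\xi$, and let $\partial_\xi F(u)$ be the derivative of $F$ in the component $x_\xi$ in direction $\delta_u$. On the functions $F=H(\cdot,z,f)$ the generator is
\begin{equation}\label{L}
\begin{split}
LF(x)=\sum_{\xi\in S}\Big[\,&c\sum_{\xi'}a(\xi,\xi')\,(x_{\xi'}-x_\xi)(\partial_\xi F)
+s\,x_\xi\big((\chi-x_\xi(\chi))\,\partial_\xi F\big)\\
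&+m\,x_\xi\big((M-I)\partial_\xi F\big)
+\frac d2\iint\partial_\xi^2F(u,v)\,Q_{x_\xi}(du,dv)\Big],
\end{split}
\end{equation}
where $Q_y(du,dv)=y(du)\delta_u(dv)-y(du)y(dv)$. A process $X$ solves the martingale problem if $F(X_t)-\int_0^tLF(X_r)\,dr$ is a martingale for each such $F$. We use only the consequence
\begin{equation}\label{fwd}
E[F(X_t)]=E[F(X_0)]+\int_0^tE[LF(X_r)]\,dr,\qquad t\ge0 .
\end{equation}

\begin{remark}
We normalize (\ref{L}) so that pairs coalesce at rate $d$, as in the dual of \cite{DG11}. With the coefficient $d$ printed there in place of $d/2$, the rate is $2d$. Dual particles move according to $a$, as in the generator calculation of \cite{DG11}. The definition there has the transpose of $a$, which is the same for symmetric kernels.
\end{remark}

\section{Function-valued dual}

We define the two duals in Subsection \ref{ss.def}, prove the duality in Subsection \ref{ss.rel} and treat its variants in Subsection \ref{ss.ref}.

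\subsection{The dual process}\label{ss.def}

A state of the dual is a pair $(z,f)$ as in (\ref{H}): particle $i$ sits at $z_i$ and carries the variable $u_i$ of $f$. Our particles are the partition elements of \cite{DG11}. We do not record their contents, which affect neither the transitions nor $H$.

\begin{definition}[The duals $(Z_t,\CF^+_t)$ and $(Z_t,\CG^+_t)$]\label{D}
In a state $(z,f)$ with $n$ particles, each of the following events $e$ occurs at its rate $\lambda_e$ and leads to a state denoted $(z^e,T_ef)$.
\begin{itemize}
\item[(i)] {\em Migration.} At rate $c\,a(z_i,\xi)$ particle $i$ moves to $\xi$, and $T_ef=f$.
\item[(ii)] {\em Coalescence.} For $i<j$ with $z_i=z_j$, at rate $d$ particle $j$ is removed and $u_i$ is substituted for $u_j$ in $f$. The remaining particles are renumbered in order.
\item[(iii)] {\em Birth.} At rate $s$ particle $i$ produces a particle $n+1$ at $z_i$. With $u=(u_1,\dots,u_n)$, the new function $T_ef$ is
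\begin{align}
&\chi(u_i)f(u)+(1-\chi(u_{n+1}))f(u)&&\text{for }\CF^+,\label{bF}\\
&\chi(u_i)f(u)+(1-\chi(u_i))f(\dots,u_{i-1},u_{n+1},u_{i+1},\dots)&&\text{for }\CG^+.\label{bG}
\end{align}
\end{itemize}
Between events the function follows the mutation semigroup $U_r=e^{rB}$. Here $B=m\sum_{i\le n}(M_i-I)$, and $M_i$ is $M$ acting on $u_i$. \qad
\end{definition}

The positions $Z_t$ form an autonomous Markov chain. Let $\tau_k$ be the time of its $k$-th event, with $\tau_0=0$. The number of particles is dominated by a Yule process, and the total rate $\lambda=\sum_e\lambda_e$ is bounded in terms of this number. Hence $\tau_k\uparrow\infty$ almost surely.

\subsection{The duality relation}\label{ss.rel}

\begin{theorem}[Non-negative duality; Theorem 2 of \cite{DG11}]\label{T}
Let $X$ satisfy (\ref{fwd}). Start the duals in $(z,f)$, independently of $X_0$. Then for all $t\ge0$
\begin{equation}\label{main}
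E[H(X_t,z,f)]=E[H(X_0,Z_t,\CF^+_t)]=E[H(X_0,Z_t,\CG^+_t)],
\end{equation}
and the expectations converge absolutely. If $f\ge0$, then $\CF^+_t\ge0$ and $\CG^+_t\ge0$. \qad
\end{theorem}

\begin{proof}{ of Theorem \ref{T}}
Write $f_t$ for either $\CF^+_t$ or $\CG^+_t$. Since $0\le\chi\le1$, all $T_e$ and $U_r$ are linear and preserve positivity, and hence so does $f\mapsto f_t$. This gives the last assertion and reduces the others to the case $f\ge0$.

\step{1}{Generator identity}
A first derivative of (\ref{H}) is a sum over particles $i$. A second derivative at one site is a sum over ordered pairs $i\ne j$ at that site. Therefore
\begin{equation}\label{gen}
LH(\cdot,z,f)=H(\cdot,z,Bf)+\sum_e\lambda_e\big[H(\cdot,z^e,T_ef)-H(\cdot,z,f)\big].
\end{equation}
Indeed, the migration term of $L$ replaces the $i$-th measure $x_{z_i}$ by $x_\xi-x_{z_i}$, and the mutation term applies $M_i-I$ to $f$. The resampling term sets $u_j=u_i$ and subtracts $H(\cdot,z,f)$. The selection term multiplies $f$ by $\chi(u_i)-\chi(u_{n+1})$, with $u_{n+1}$ integrated against $x_{z_i}$, and this product is (\ref{bF}) minus $f$. Finally, (\ref{bG}) has the same integral as (\ref{bF}): exchange $u_i$ and $u_{n+1}$ in its second summand.

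\step{2}{Both sides obey the same recursion}
Put
\[
\mu_t(z,f)=E[H(X_t,z,f)],\qquad \nu^k_t(z,f)=E[H(X_0,Z_t,f_t);\,\tau_k>t].
\]
The second integrand is bounded for each $k$, and $\nu^0=0$. By (\ref{fwd}) and (\ref{gen}), $\mu_t(z,f)$ is Lipschitz in $t$ with constant $C_n\|f\|_\infty$, and hence has the continuous derivative
$\mu_t(z,(B-\lambda)f)+\sum_e\lambda_e\mu_t(z^e,T_ef)$.
Integrating the derivative of $r\mapsto e^{-\lambda r}\mu_{t-r}(z,U_rf)$ over $[0,t]$ gives
\begin{equation}\label{rec}
\mu_t(z,f)=e^{-\lambda t}\mu_0(z,U_tf)+\int_0^te^{-\lambda r}\sum_e\lambda_e\,\mu_{t-r}(z^e,T_eU_rf)\,dr .
\end{equation}
Conditioning on the first event of the dual gives the same formula with $\nu^{k+1}$ on the left and $\nu^k$ under the integral. So the error $\rho^k=\mu-\nu^k$ satisfies
\begin{equation}\label{err}
\rho^0=\mu,\qquad
\rho^{k+1}_t(z,f)=\int_0^te^{-\lambda r}\sum_e\lambda_e\,\rho^k_{t-r}(z^e,T_eU_rf)\,dr .
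\end{equation}

\step{3}{The mass of the error}
We claim that the linear functionals $\rho^k_t(z,\cdot)$ have three properties:
\begin{itemize}
\item[(a)] $\rho^k_t(z,f)\ge0$ for $f\ge0$;
\item[(b)] $\rho^k_t(z,f)$ is unchanged if the particles are renumbered, that is, if the same permutation is applied to positions and variables;
\item[(c)] $\rho^k_t(z,1)=P_z(\tau_k\le t)$.
\end{itemize}
For $k=0$ they are immediate from (\ref{H}). Assume them for $k$. Then (\ref{err}) gives (a) for $k+1$. It also gives (b), because renumbering commutes with $U_r$ and matches each event with an event of equal rate whose outcome is the same up to renumbering.

For (c), note that $U_r1=1$, and that $T_e1=1$ except at a birth of type (\ref{bF}), where
\[
T_e1=1+\chi(u_i)-\chi(u_{n+1}).
\]
In $z^e$ the particles $i$ and $n+1$ occupy the same site, so by (b) the last two terms cancel under $\rho^k_{t-r}(z^e,\cdot)$. For both duals we obtain
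\[
\rho^{k+1}_t(z,1)=\int_0^te^{-\lambda r}\sum_e\lambda_e\,P_{z^e}(\tau_k\le t-r)\,dr=P_z(\tau_{k+1}\le t),
\]
which completes the induction.

For $f\ge0$, (a) and (c) give $0\le\rho^k_t(z,f)\le\|f\|_\infty P_z(\tau_k\le t)$. This is (\ref{bound}). Letting $k\to\infty$ yields (\ref{main}) by monotone convergence.
\end{proof}

\subsection{Alternative and refined duals}\label{ss.ref}

In \cite{DG11} the mutation and birth operators are also randomized, in the following ways.
\begin{itemize}
\item[(R1)] The semigroup $U$ is replaced by jumps $f\to M_if$, at rate $m$ for each $i$.
\item[(R2)] For finite $\I$, put $m_{vw}=mM(v,\{w\})$. The semigroup $U$ is replaced by jumps in which, for each $i$ and at rate $m_{vw}$, the variable $u_i$ is passed through the map that sends $v$ to $w$ and fixes all other types.
\item[(R3)] For finite $\I$, at each birth $\chi$ is replaced in (\ref{bF}) or (\ref{bG}) by $1_A$, where $A=\{\chi\ge\omega\}$ and $\omega$ is a fresh uniform variable on $(0,1)$.
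\end{itemize}
If the fitness levels are $0=e_1<\dots<e_\ell=1$, then (R3) chooses $\{\chi\ge e_j\}$ with probability $e_j-e_{j-1}$. Rules (R2) and (R3) together define the \emph{refined duals} $\CF^{++}$ and $\CG^{++}$.

\begin{corollary}[Refined duality; Theorem 3 of \cite{DG11}]\label{C}
Relation (\ref{main}) holds for $\CF^{++}$ and $\CG^{++}$, and for the duals modified by (R1). \qad
\end{corollary}

\begin{proof}{}
Take $f\ge0$ and condition on the events (i)--(iii) and their times. The function at time $t$ then arises from $f$ through finitely many independent, positive, random linear operators. The jumps in (R1) or (R2) have mean drift $Bf$, so over an interval of length $r$ their product has mean $U_r$. The operator in (R3) has mean $T_e$, because (\ref{bF}) and (\ref{bG}) are affine in $\chi$ and $E[1_A]=\chi$. The conditional mean of the function is therefore $\CF^+_t$, respectively $\CG^+_t$. Now apply Tonelli's theorem and Theorem \ref{T}.
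\end{proof}

\begin{remark}
Suppose $mM(u,\cdot)\ge\bar m\pi$ for all $u$, with $\pi\in\CP(\I)$. A further variant in \cite{DG11} removes this part of the mutation from $B$ and instead sends each particle, at rate $\bar m$, to a site $*$ with $x_*\equiv\pi$. There the particle and its variable are frozen. Identity (\ref{gen}) remains true, so the proofs above apply to this variant unchanged.
\end{remark}

\section{Set-valued dual}\label{s.set}

Let $\I$ be finite. Every transition of $\CG^{++}$ has the form $f\to f\circ\psi$. For migration $\psi$ is the identity, for coalescence it duplicates a coordinate, and for mutation it is the map in (R2). For a birth, $\psi:\I^{n+1}\to\I^n$ keeps $u_i$ if $u_i\in A$ and otherwise puts $u_{n+1}$ in its place.

So if $\CG^{++}_0=1_G$, then $\CG^{++}_t=1_{G_t}$, where $(Z_t,G_t)$ is a Markov jump process on a countable space with transitions $G\to\psi^{-1}(G)$. Duals by inverse images are studied in general in \cite{SS}. Corollary \ref{C} now reads as follows.

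\begin{corollary}[Set-valued duality]
For $z\in S^n$, $G\subseteq\I^n$, $X_0=x$ and $t\ge0$,
\begin{equation}
E\Big[\Big(\bigotimes_{i}x_{z_i}(t)\Big)(G)\Big]=E\Big[\Big(\bigotimes_i x_{Z_t(i)}\Big)(G_t)\Big].\qquad\square
\end{equation}
\end{corollary}

In \cite{DG11} the coordinates are in addition sorted by site and rank, and padded with factors $\I$. Neither operation changes the product measure of $G_t$.

\section{Application: Ergodic theorem}\label{s.erg}

Let $\I$ be finite and $m_{vw}>0$ for all $v\ne w$. Under this assumption, Theorem 4 of \cite{DG11} asserts convergence to a unique equilibrium for finitely many colonies (part (a)), for the McKean--Vlasov process (part (b)), and on $\Omega_N$ (part (d)). Part (c) relates the equilibria of (a) and (b).

We prove (a) and give a counterexample to (b). The example also removes the uniqueness on which the statement of (c) relies. We neither prove nor disprove (d).

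\subsection{Finitely many colonies}

For finite $S$ and $d>0$, the martingale problem defines a Feller process on a compact space \cite{DG99}. For $d=0$ it defines the flow of an ordinary differential equation.

\begin{proposition}[Ergodicity of finite systems]\label{P.fin}
Let $S$ be finite, $a$ irreducible, $c>0$ and $d\ge0$. Then the law of $X_t$ converges to an invariant law that does not depend on $X_0$. \qad
\end{proposition}

\begin{proof}{}
{\em Case $d>0$.} As in \cite{DG11,H26} we use the returns of the dual to a single particle. With $n$ particles, births occur at rate $sn$ and coalescences at rate at least $\frac d2n(n/|S|-1)$. So $Z$ visits a fixed finite set at arbitrarily late times. From each state of this set it has positive probability to reach one particle and to keep one particle for a unit of time. Hence the total time spent with one particle is almost surely infinite.

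All operators acting on $\CG^+$ are positive and fix constants. Thus $\min\CG^+_t$ is nondecreasing and $\max\CG^+_t$ is nonincreasing. While there is one particle, their difference contracts at exponential rate at least $\min_{v\ne w}m_{vw}$. So they have a common limit, and by (\ref{main}) every moment of $X_t$ converges to a limit independent of $X_0$. Compactness and the Feller property give the claim.

{\em Case $d=0$.} Let $D=m(M-I)+s\,\mathrm{diag}(\chi)$. The row vectors $y_\xi(t)=x_\xi(t)e^{-tD}$ solve
\[
\dot y_\xi=c\sum_{\xi'}a(\xi,\xi')(y_{\xi'}-y_\xi)-s\,x_\xi(\chi)\,y_\xi ,
\]
and so stay non-negative. Hence $x_\xi(t)$ is a convex combination of the normalized rows of $e^{tD}$. By the Perron--Frobenius theorem these rows all converge to the same vector.
\end{proof}

\subsection{A McKean--Vlasov process with two equilibria}

The McKean--Vlasov process is the one-colony process whose migration drift is $c(E[x(t)]-x(t))$.

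\begin{proposition}[Non-uniqueness]\label{P.mv}
There are parameters $c,s,d>0$, a fitness function and strictly positive mutation rates on four types for which the McKean--Vlasov process has at least two equilibria. \qad
\end{proposition}

The example consists of two families, each made of a fit type and its deleterious mutant. Without resampling the families are equally fit. We show that weak resampling favours, at order $d^2$, the more frequent one. The construction was suggested by the interference and offspring-variance effects of \cite{HR,Gi}.

\begin{proof}{ of Proposition \ref{P.mv}}

\step{1}{Parameters}
For $\gamma_1,\gamma_2\ge0$ and $j=1,2$ put $\iota_1=1$, $\iota_2=-1$ and
\begin{gather*}
\beta_j=2+\gamma_j,\qquad w_j=\frac{\beta_j}{2+2\gamma_j},\qquad g_j=\beta_j+(1+3\gamma_j)w_j,\\
\kappa=-2\sum_{i,j}\frac{\iota_i\iota_j\,(g_i+g_j)}{\beta_j\,(3+\gamma_i+\gamma_j)} .
\end{gather*}
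At $(\gamma_1,\gamma_2)=(0,1)$ we have $(g_1,g_2)=(3,6)$ and $\kappa=2(\frac98+\frac34-1-\frac45)=\frac3{20}$. By continuity we can fix $\gamma_1,\gamma_2\in(0,1)$ with $\kappa>0$. Let $b_1=\beta_1+\alpha d$ and $b_2=\beta_2$. The constant $\alpha$ is chosen in Step 3 and depends only on $\gamma_1,\gamma_2$. Throughout, $d$ is small.

The types are $1,1',2,2'$. Type $j$ has fitness $b_j$ and mutates to $j'$ at rate $b_j$. Type $j'$ has fitness $-\gamma_j$. Up to an additive constant, which does not affect $L$, this fitness has the form $s\chi$ with $\min\chi=0$ and $\max\chi=1$. The remaining mutation rates are added in Step 4.

For $p\in[\frac18,\frac78]$ let $q=1-p$, $(p_1,p_2)=(p,q)$ and $(\sigma_1,\sigma_2)=(q,-p)$, so that $\sigma_jp_j=\iota_jpq$. Define
\begin{gather*}
\varphi_j=b_j1_{\{j\}}-\gamma_j1_{\{j'\}},\qquad h_j=(1+b_j/\gamma_j)1_{\{j\}},\\
\Phi_j=x(\varphi_j),\qquad Y_j=x(h_j),\qquad W=\Phi_1+\Phi_2,\qquad R=\sigma_1Y_1+\sigma_2Y_2 .
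\end{gather*}
Thus $W$ is the mean fitness. The triple $(R,\Phi_1,\Phi_2)$ is a system of affine coordinates on $\CP(\I)$, and
\begin{gather}
Y_j=p_j(1+\Phi_1/\gamma_1+\Phi_2/\gamma_2)+\iota_jR,\label{Y}\\
h_j\varphi_j=b_jh_j,\qquad \varphi_j^2=\gamma_j(b_jh_j-\varphi_j),\qquad h_j^2=(1+b_j/\gamma_j)h_j .\label{prod}
\end{gather}
Products of these functions with different indices vanish.

\step{2}{Constant immigration}
For $|\zeta_1|,|\zeta_2|\le\sqrt d$, let $\vartheta=\vartheta(p,\zeta)$ be the point with coordinates $(0,\zeta_1,\zeta_2)$. It is strictly positive for small $d$. Consider one colony with the above selection and mutation, resampling at rate $d$, and the extra drift $\vartheta-x$.

This drift is a parent-independent mutation, so Proposition \ref{P.fin} gives a unique equilibrium $\Gamma_\vartheta$. It is continuous in $\vartheta$. Indeed, any limit point of $\Gamma_{\vartheta'}$ as $\vartheta'\to\vartheta$ integrates every $LF$ to zero. A constant process with this law therefore satisfies (\ref{fwd}), and the proof of Proposition \ref{P.fin} identifies the law as $\Gamma_\vartheta$.

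From now on $E$ denotes expectation under $\Gamma_\vartheta$, and error terms are uniform in $(p,\zeta)$. Each $F=x(f)$ among $R,Y_j,\Phi_j$ satisfies
\[
LF=\vartheta(f)-(\ell+W)F,
\]
with $\ell=1$ for $R$ and $Y_j$, and $\ell=1+\gamma_j$ for $\Phi_j$. For a product of $n$ such functions $F_a=x(f_a)$, stationarity gives
\begin{equation}\label{mom}
\begin{split}
\Big(\sum_a\ell_a+\tbinom n2d\Big)E\prod_aF_a={}&\sum_a\vartheta(f_a)\,E\prod_{l\ne a}F_l-n\,E\Big[W\prod_aF_a\Big]\\
&+d\sum_{a<b}E\Big[x(f_af_b)\prod_{l\ne a,b}F_l\Big].
\end{split}
\end{equation}
Let $F\in\{R,\Phi_1,\Phi_2\}$ and let $n$ be even. Since $W\ge-\max\gamma_j>-1$, we get
\[
(1-\max\gamma_j)\,EF^n\le\sqrt d\,E|F|^{n-1}+C_n\,d\,EF^{n-2}.
\]
By H\"older's inequality,
\begin{equation}\label{small}
R,\ \Phi_1,\ \Phi_2\ \text{ are }O(\sqrt d)\text{ in every }L^n(\Gamma_\vartheta).
\end{equation}
The case $n=1$ of (\ref{mom}) reads
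\begin{equation}\label{first}
ER=-E[RW],\qquad (1+\gamma_j)E\Phi_j=\zeta_j-E[W\Phi_j].
\end{equation}
In particular $ER=O(d)$, and $|E\Phi_j|\le\sqrt d$ for small $d$.

\step{3}{Expansion of $ER$}
Let $\varepsilon=\frac3{16}\kappa d^2$. We show that, for a suitable $\alpha$,
\begin{equation}\label{exp}
\zeta_j=(1-\varepsilon)E\Phi_j\ \ (j=1,2)\quad\Longrightarrow\quad ER=\kappa d^2pq\,(p-\tfrac12)+O(d^{5/2}).
\end{equation}
Under the hypothesis, (\ref{first}) gives $(\gamma_j+\varepsilon)E\Phi_j=-E[W\Phi_j]$, so $\zeta_j=O(d)$. The case $n=2$ of (\ref{mom}), together with (\ref{Y}), (\ref{prod}), (\ref{small}) and (\ref{first}), gives successively, up to errors $O(d^{3/2})$,
\begin{equation}\label{second}
\begin{aligned}
E[R\Phi_j]&=\iota_j\,d\,pq, & E[\Phi_i\Phi_j]&=\delta_{ij}\,d\,p_j\gamma_jw_j,\\
ER&=E[RW]=0, & \zeta_j&=E\Phi_j=-d\,p_jw_j,\\
E[Y_i\Phi_j]&=\iota_i\iota_j\,d\,pq,\qquad & E[RY_j]&=\iota_j\,d\,pq\,(1+1/\gamma_j).
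\end{aligned}
\end{equation}

Write $\simeq$ for equality up to $O(d^{5/2})$. For factors among $R,\Phi_1,\Phi_2$, the case $n=2$ and (\ref{small}) show that
$d\,x(f_af_b)=(\ell_a+\ell_b)E[F_aF_b]+O(d^{3/2})$ in $L^2$.
Inserting this in the case $n=4$ gives Wick's formula up to $\simeq$: a fourth moment is the sum, over the three pairings, of the products of second moments. Hence
\[
E[WR\Phi_i\Phi_j]\simeq d^2pq\,(\iota_jp_i\gamma_iw_i+\iota_ip_j\gamma_jw_j).
\]
The case $n=3$ reads
\[
\begin{split}
(3+\gamma_i+\gamma_j)E[R\Phi_i\Phi_j]\simeq{}&\zeta_iE[R\Phi_j]+\zeta_jE[R\Phi_i]-3E[WR\Phi_i\Phi_j]\\
&+d\sigma_ib_iE[Y_i\Phi_j]+d\sigma_jb_jE[Y_j\Phi_i]\\
&+\delta_{ij}\,d\gamma_jE[R(b_jY_j-\Phi_j)].
\end{split}
\]
Insert (\ref{second}), and note that $p_j-\iota_jp$ and $\sigma_j+p$ do not depend on $p$. This yields
\begin{equation}\label{third}
(3+\gamma_i+\gamma_j)E[R\Phi_i\Phi_j]\simeq d^2pq\,\big(C_{ij}-\iota_i\iota_j(g_i+g_j)\,p\big),
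\end{equation}
with constants $C_{ij}$ that depend only on $\gamma_1,\gamma_2$.

Now use (\ref{mom}) once more for $E[R\Phi_j]$, noting that $\zeta_jER\simeq0$:
\[
ER=-\sum_jE[R\Phi_j]\simeq\sum_{i,j}\frac{2E[R\Phi_i\Phi_j]}{\beta_j}-d\sum_j\frac{b_j\,\sigma_jEY_j}{\beta_j+d}.
\]
By (\ref{Y}) and (\ref{second}), $\sigma_jEY_j=\iota_jpq\,(1+\eta)+O(d^{3/2})$, where $\eta=E[\Phi_1/\gamma_1+\Phi_2/\gamma_2]=O(d)$ does not depend on $j$. Also
\[
\sum_j\frac{\iota_jb_j}{\beta_j+d}=d\Big(\frac{\alpha-1}{\beta_1}+\frac1{\beta_2}\Big)+O(d^2).
\]
With (\ref{third}) we obtain $ER\simeq d^2pq\,(C-\alpha/\beta_1+\kappa p)$, where $C$ depends only on $\gamma_1,\gamma_2$. The choice $\alpha=\beta_1(C+\kappa/2)$ proves (\ref{exp}).

\step{4}{Two self-consistent solutions}
Put $\Delta=(1-\varepsilon)ER-\varepsilon(p-\frac12)$. Let $J$ be $[\frac18,\frac38]$ or $[\frac58,\frac78]$, and let $\Pi_J$ be the nearest-point projection onto $J$. By Step 2,
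\[
(p,\zeta_1,\zeta_2)\longmapsto\big(\Pi_J(p+\Delta),\,(1-\varepsilon)E\Phi_1,\,(1-\varepsilon)E\Phi_2\big)
\]
maps $J\times[-\sqrt d,\sqrt d]^2$ continuously into itself. By Brouwer's theorem it has a fixed point. At this point (\ref{exp}) gives
\[
\Delta\simeq\kappa d^2\,(p-\tfrac12)(pq-\tfrac3{16}).
\]
For small $d$, this makes $\Delta$ positive if $p$ is the left endpoint of $J$ and negative if $p$ is the right endpoint. Both cases contradict $p=\Pi_J(p+\Delta)$. So $p$ is interior and $\Delta=0$.

Let $\pi=\vartheta(\frac12,0)$. In the coordinates belonging to $p$, this is the point $(\frac12-p,0,0)$. The fixed point equations therefore say that $\vartheta=(1-\varepsilon)E[x]+\varepsilon\pi$, that is,
\[
\vartheta-x=(1-\varepsilon)(E[x]-x)+\varepsilon(\pi-x).
\]
Hence $\Gamma_\vartheta$ is an equilibrium of the McKean--Vlasov process with $c=1-\varepsilon$ and with $\varepsilon\pi(\{w\})>0$ added to every rate $m_{vw}$. These parameters are the same for both choices of $J$. The two equilibria are distinct, because the mean $E[x]$ determines $\vartheta$, and $\vartheta$ determines $p=\vartheta(h_1)/\vartheta(h_1+h_2)$.
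\end{proof}

\end{document}
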